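\documentclass[11pt,reqno]{amsart}
\usepackage[matrix,arrow]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\NEb}{\overline{\operatorname{NE}}}

\begin{document}
\title[Averaging divisors along rational curves]
{On averaging divisors along quasi-unsplit families of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14C20, 14M22}

\begin{abstract}
We give a short proof of a theorem of Bonavero, Casagrande and Druel:
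on a normal $\Q$-factorial projective variety, a covering quasi-unsplit
family of rational curves whose quotient has dimension at most three
spans an extremal ray of the closed cone of curves. Averaging over the
equivalence classes of the family projects divisor classes onto the
hyperplane orthogonal to it, and a dimension count shows that the
average of an ample divisor is nef.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $X$ is a normal complex projective variety of
dimension $n$. A \emph{covering family of rational 1-cycles} on $X$ is
an irreducible closed subset $V\subset\Chow(X)$ such that the supports
$C_v$ of its members are unions of rational curves and cover $X$. We
call the irreducible components of the $C_v$ \emph{$V$-curves}, and
write $[V]$ for the numerical class of a member of $V$. The family is
\emph{quasi-unsplit} when the class of every $V$-curve lies on
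$\R_{\geq0}[V]$. Points joined by a connected union of $V$-curves are
\emph{$V$-equivalent}, and $f_V$ denotes the dimension of a general
equivalence class.

Bonavero, Casagrande and Druel \cite{BCD05} asked whether, for a
quasi-unsplit covering family, $\R_{\geq0}[V]$ is a \emph{geometric
extremal ray} of the closed cone of curves $\NEb(X)$. This means that
two classes of $\NEb(X)$ whose sum lies on this half-line must both lie
on it. Their main result, of which we give a new proof, is the
following.

\begin{thm}[{\cite[Theorem 1]{BCD05}}]\label{main}
Suppose that $X$ is $\Q$-factorial, and that $V$ is a covering
quasi-unsplit family of rational 1-cycles on $X$ with $f_V\geq n-3$.
Then $\R_{\geq0}[V]$ is a geometric extremal ray of $\NEb(X)$.
\end{thm}

As $f_V\geq1$, the inequality is automatic in low dimension.

\begin{cor}
If $X$ is $\Q$-factorial and $n\leq4$, every covering quasi-unsplit
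family of rational 1-cycles spans a geometric extremal ray of $\NEb(X)$.
\end{cor}

The proof in \cite{BCD05} compactifies the quotient of $X$ by $V$ using
$\Chow(X)$. It identifies the indeterminacy locus of the quotient map
with the union of the classes of dimension greater than $f_V$, shows
that each connected component of this locus is one class, and deduces
that some nef divisor vanishes exactly on the curves proportional to
$[V]$. A nef divisor can also vanish on limits of effective classes, so
a further argument is needed to reach the closed cone. (The printed
abstract of the journal version \cite{BCD07} states extremality for
varieties with canonical singularities.)

Our proof needs neither a compactified quotient nor a description of
the special equivalence classes. We define, by one formula, a linear
operator $T$ on divisor classes such that
\begin{enumerate}[$\circ$]
\item $T(D)\equiv D$ whenever $D\cdot[V]=0$;
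\item $T(L)$ is nef and $T(L)\cdot[V]=0$ whenever $L$ is very ample.
\end{enumerate}
Extremality in the closed cone then follows by linear algebra, with no
further assumption on the singularities. Besides basic intersection
theory, we use only Campana's quotient theorem, which is already needed
to define $f_V$, and the Hodge index theorem.

Several ingredients come from earlier work. The use of effective
divisors that are trivial on $V$ and move freely outside a locus of
codimension at least two is due to \cite{BCD05}. The dimension count in
Proposition~\ref{nef} is close to an estimate for chain loci on smooth
varieties by Novelli and Occhetta \cite[\S2]{NO}. Lemma~\ref{chains} is
the usual ruled surface argument (\cite[Lemma 1.4.5]{BSW},
\cite[IV.3.13]{Kol}), applied to a correspondence in the spirit of
\cite{BS}. Cutting by hyperplanes and pushing forward is a standard way
of splitting the pull-back under a fibration, see for instance
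\cite[\S1]{Vial}. Our contribution is to carry out this operation on
$X\times X$, where it makes sense without a fibration, and to observe
that it preserves nefness.

The same operator also describes the contraction of the ray. Recall that
a \emph{geometric quotient} for $V$ is a morphism from $X$ onto a normal
projective variety whose fibers are exactly the $V$-equivalence classes.

\begin{thm}[{\cite[Theorem 2]{BCD05}}]\label{quotient}
In the situation of Theorem~\ref{main}, suppose that $X$ has canonical
singularities. Then $\R_{\geq0}[V]$ has a Mori contraction, and this is
a geometric quotient for $V$. It is equidimensional if $f_V\geq n-2$.
\end{thm}

Theorem~\ref{main} is proved in Sections \ref{setup} and
\ref{extremality}, and Theorem~\ref{quotient} in Section~\ref{last}. We
do not treat the separate result of \cite{BCD05} on toric varieties.

\section{Set-up on the equivalence relation}\label{setup}

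\noindent From now on $X$ is $\Q$-factorial, $V$ is covering and
quasi-unsplit, and $f:=f_V$. Both theorems are clear for curves, so we
assume $n\geq2$. The symbol $\equiv$ denotes numerical equivalence. Here
are the two results that we quote.
\begin{enumerate}[(a)]
\item \emph{Campana's theorem} (\cite{Cam}; see also
\cite[Theorem 5.9]{Deb} and \cite[IV.4.16]{Kol}). There are a dense open
subset $X^0\subset X$ and a proper surjective morphism
$q\colon X^0\to Y^0$ whose fibers are $V$-equivalence classes.
\item \emph{The Hodge index theorem} \cite[Theorem 9.6.3]{Kle}. If $A$
is ample on $X$ and $M$ is a $\Q$-Cartier divisor with
$M\cdot A^{n-1}=M^2\cdot A^{n-2}=0$, then $M\equiv0$.
\end{enumerate}

Shrink $Y^0$ so that $q$ is flat, of relative dimension $f$. Choose an
irreducible component $R^0$ of $X^0\times_{Y^0}X^0$, and let $R$ be its
closure in $X\times X$:
\[
\xymatrix{R\ar[d]_{p_1}\ar[r]^{p_2}&X\\ X&}
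\]
Then $R$ is an irreducible projective variety of dimension $n+f$, and
$p_1$ is surjective. The map $p_2$ identifies $p_1^{-1}(x)$ with a closed
subset $R_x\subset X$, of dimension at least $f$. Since $R^0$ is proper
over $X^0$, it is closed in $X^0\times X$. Hence
\begin{equation}\label{general}
R_x\subset q^{-1}(q(x))\quad\text{for all }x\in X^0.
\end{equation}
Consider the closed set
\[
B:=\{x\in X\mid \dim R_x\geq f+1\}.
\]
As $p_1^{-1}(B)$ is a proper closed subset of $R$, it has dimension at
most $n+f-1$, and therefore
\begin{equation}\label{codim}
\dim B\leq n-2.
\end{equation}

The numerical statement in the next lemma is an instance of a standard
fact \cite[IV.3.13.3]{Kol}: the points of $R$ are joined to the diagonal
by chains of curves $\{x\}\times C$, with $C$ a $V$-curve, and
$p_1^*D-p_2^*D$ is trivial on the diagonal and of degree zero on these
curves. For completeness we give a direct proof.

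\begin{lemma}\label{chains}
Every point of $R$ is a pair of $V$-equivalent points. If $D$ is a
$\Q$-divisor on $X$ with $D\cdot[V]=0$, then $p_1^*D\equiv p_2^*D$ on
$R$.
\end{lemma}

\begin{proof}
Call a subset of $X$ \emph{small} if it lies in some $C_v$. Given a flat
family of curves $S\to\Delta$ and a morphism $g\colon S\to X$, the set
of $t\in\Delta$ for which $g(S_t)$ is small is closed. Indeed, the
condition $g(S_t)\subset C_v$ is closed on $\Delta\times V$ because flat
maps are open, and $V$ is complete.

Let $\Gamma\subset R$ be an irreducible curve containing uncountably
many equivalent pairs. We show that all its points are equivalent pairs,
and that $p_1^*D\cdot\Gamma=p_2^*D\cdot\Gamma$. Applying this first to
the curves meeting $R^0$, which cover $R$, and then to all curves of
$R$, proves the lemma.

Since $V$-curves are rational, every equivalent pair has the form
$(h_1(0),h_m(\infty))$, where $h_1,\dots,h_m\colon\p^1\to X$ are possibly
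constant morphisms with small images and $h_i(\infty)=h_{i+1}(0)$. Such
chains form closed subsets of the schemes $\Hom(\p^1,X)^m$, so they are
parametrized by countably many varieties. One of these contains an
irreducible curve of chains whose end points sweep out a dense subset of
$\Gamma$. Let $\Delta$ be its smooth projective model. We get rational
maps $h_i\colon\Delta\times\p^1\dashrightarrow X$, regular over a dense
open subset of $\Delta$, and morphisms $x_0,\dots,x_m\colon\Delta\to X$,
such that
\[
h_i(\cdot,0)=x_{i-1},\qquad h_i(\cdot,\infty)=x_i,\qquad
(x_0,x_m)(\Delta)=\Gamma.
\]

Fix $i$, and resolve $h_i$ to a morphism $g\colon S\to X$ by blowing up
points. Every fiber of $S\to\Delta$ is connected and, by the first
paragraph, has small image. Thus $x_{i-1}(t)$ and $x_i(t)$ are equivalent
for all $t$. Moreover $g^*D$ has degree zero on every component of every
fiber, because $V$ is quasi-unsplit. The coordinate function of $\p^1$
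shows that the sections of $S$ at $0$ and $\infty$ are linearly
equivalent up to such components. Hence $\deg x_{i-1}^*D=\deg x_i^*D$.
Letting $i$ vary gives both assertions about $\Gamma$.
\end{proof}

\section{Properties of the average and extremality}\label{extremality}

\noindent Fix a very ample divisor $A$ on $X$. As $p_2^*A$ is ample on
the fibers of $p_1$, we have $p_{1*}\big((p_2^*A)^f\big)=d\,[X]$ with
$d>0$.

\begin{defi}
The \emph{average} of $L\in\Pic(X)$ is
\[
T(L):=\frac1d\;p_{1*}\big(p_2^*L\cdot(p_2^*A)^f\big).
\]
\end{defi}

This is a class of $(n-1)$-cycles with rational coefficients. Since $X$
is normal and $\Q$-factorial, we obtain a homomorphism
$T\colon\Pic(X)\to\Pic(X)\otimes\Q$.

Suppose that $L$ is very ample, and let $W\subset X$ be the intersection
of a general member of $|L|$ with $f$ general members of $|A|$. The
pull-backs of these linear systems to $R$ have no base points, so
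$p_2^*L\cdot(p_2^*A)^f$ is represented by an effective $(n-1)$-cycle,
possibly zero, with support $p_2^{-1}(W)$. Pushing it forward, we
represent $T(L)$ by an effective $\Q$-divisor $E_W$ with
\begin{equation}\label{support}
\Supp E_W\subset\{x\in X\mid R_x\cap W\neq\emptyset\}.
\end{equation}
Note that a general $W$ misses any given closed subset of dimension at
most $f$.

\begin{lemma}\label{average}
Let $D$ and $L$ be Cartier divisors on $X$, with $L$ very ample.
\begin{enumerate}[$(i)$]
\item If $D\cdot[V]=0$, then $T(D)\equiv D$.
\item $T(L)\cdot[V]=0$.
\item Every irreducible curve $C$ with $T(L)\cdot C<0$ lies in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $H$ be any product of $n-1$ divisor classes on $X$. The
projection formula and Lemma~\ref{chains} give
\[
d\,T(D)\cdot H=p_2^*D\cdot(p_2^*A)^f\cdot p_1^*H
=p_1^*D\cdot(p_2^*A)^f\cdot p_1^*H=d\,D\cdot H.
\]
Now apply (b) to $M=T(D)-D$.

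$(ii)$ Choose $W$ disjoint from a fiber $G$ of $q$. By \eqref{general}
and \eqref{support}, $E_W$ is disjoint from $G$, and $G$ contains a
$V$-curve.

$(iii)$ If there is a point $x\in C\setminus B$, choose $W$ disjoint from
$R_x$. Then $E_W$ does not pass through $x$, so $E_W\cdot C\geq0$.
\end{proof}

The hypothesis on $f$ is used only in the next step.

\begin{prop}\label{nef}
If $f\geq n-3$, then $T(L)$ is nef for every very ample $L$.
\end{prop}

\begin{proof}
Put $N:=T(L)$, and suppose that $N\cdot C<0$ for an irreducible curve
$C$. Then $C\subset B$, so $p_1^{-1}(C)$ has an irreducible component
$S$, of dimension at least $f+2$, which maps onto $C$.

Let $\Gamma\subset S$ be an irreducible curve with $p_1(\Gamma)=C$.
Since $N\cdot[V]=0$, Lemma~\ref{chains} gives
\[
p_2^*N\cdot\Gamma=p_1^*N\cdot\Gamma<0.
\]
So $p_2(\Gamma)$ is a curve on which $N$ is negative, and it lies in $B$
by Lemma~\ref{average}$(iii)$.

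Such curves $\Gamma$ cover $S$, because any two points of $S$ lie on an
irreducible curve in $S$. Hence $p_2(S)\subset B$. Moreover $p_2$
contracts no curve of $S$: we have just seen this for the curves
dominating $C$, and $p_2$ is injective on the fibers of $p_1$. Therefore,
by \eqref{codim},
\[
f+2\leq\dim S=\dim p_2(S)\leq\dim B\leq n-2,
\]
which contradicts $f\geq n-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma_1,\gamma_2\in\NEb(X)$ have their sum in $\R_{\geq0}[V]$. For
$L$ very ample, $T(L)$ is nef and vanishes on $\gamma_1+\gamma_2$, so
$T(L)\cdot\gamma_i=0$ for $i=1,2$. By linearity, $T(D)\cdot\gamma_i=0$
for every Cartier divisor $D$. Lemma~\ref{average}$(i)$ now shows that
$D\cdot\gamma_i=0$ whenever $D\cdot[V]=0$. As $[V]$ is a rational class,
these divisors span the hyperplane $[V]^\perp$. Thus $\gamma_i$ is a
multiple of $[V]$, and the coefficient is nonnegative because
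$A\cdot\gamma_i\geq0$.
\end{proof}

\section{The geometric quotient: proof of Theorem \ref{quotient}}
\label{last}

\noindent We begin, as in \cite{BCD05}, with the sign of $K_X\cdot[V]$.
Let $\mu\colon X'\to X$ be a resolution. Then $K_{X'}=\mu^*K_X+F$ with
$F$ effective and exceptional. The strict transform $C'$ of a $V$-curve
through a very general point is free \cite[II.3.11]{Kol} and is not
contained in $F$. So $\mu^*K_X\cdot C'\leq K_{X'}\cdot C'\leq-2$, and
$K_X\cdot[V]<0$.

By Theorem~\ref{main} and the contraction theorem
\cite[Theorem 3.7]{KM}, there is a morphism $\varphi\colon X\to Y'$ onto
a normal projective variety, with
$\varphi_*\mathcal{O}_X=\mathcal{O}_{Y'}$, which contracts exactly the
curves with class in $\R_{\geq0}[V]$. Moreover, every line bundle of
degree zero on $[V]$ is a pull-back from $Y'$. Each equivalence class
lies in a fiber of $\varphi$. Since the fibers are connected, the
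converse follows once we show that every irreducible contracted curve
$C$ lies in one class.

Let $S$ be of maximal dimension among the irreducible components of
$p_1^{-1}(C)$ which dominate $C$. If $p_2$ contracts a curve of $S$, this
curve is of the form $C\times\{b\}$, and we conclude by
Lemma~\ref{chains}. So assume that $p_2$ is finite on $S$.

\medskip

\noindent\emph{Step 1: the case $C\not\subset B$.}
Both $S$ and $p_1^{-1}(C\setminus B)$ have dimension $f+1$. Take a
general $W$ as in Section~\ref{extremality}, with $L=A$. Then
\[
\Sigma:=p_2^{-1}(W)\cap p_1^{-1}(C\setminus B)
\]
is finite. It is nonempty, because $W$ meets $p_2(S)$ and misses
$p_2(S\cap p_1^{-1}(B))$, which has dimension at most $f$. A point
$w\in\Sigma$ is isolated in its fiber of $p_1\colon p_2^{-1}(W)\to X$.
Hence the components of $p_2^{-1}(W)$ through $w$ map onto divisors, and
$p_1(w)\in\Supp E_W$. Thus $E_W$ meets $C$, and it does not contain $C$
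by \eqref{support} and the finiteness of $\Sigma$. This gives
$T(A)\cdot C>0$, contrary to Lemma~\ref{average}$(ii)$. So $p_2$ cannot
be finite on $S$, and every irreducible contracted curve not contained
in $B$ lies in one class.

\medskip

\noindent\emph{Step 2: the case $C\subset B$.}
Now $P:=p_2(S)$ has dimension at least $f+2\geq n-1$, so it contains a
point $z\notin B$. By Lemma~\ref{chains}, $P$ lies in the fiber of
$\varphi$ containing $C$. Any point of $P$ is joined to $z$ by an
irreducible curve in $P$, so $P$ lies in one class by Step 1. Every point
of $C$ is equivalent to a point of $P$, hence $C$ lies in that class too.

\medskip

\noindent\emph{Step 3: equidimensionality.}
Let $f\geq n-2$, so that $\dim Y'=n-f\leq2$. If some fiber has dimension
greater than $f$, then $Y'$ is a surface and $\varphi$ sends a prime
divisor $D$ to a point. Since $D$ misses the other fibers,
$D\cdot[V]=0$. A positive multiple of $D$ is then the pull-back of an
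effective Cartier divisor on $Y'$. This forces $\varphi(D)$ to be a
curve, a contradiction. \qed

\end{document}
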